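\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Exp}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Tours}{\textsc{Tours}}
\newcommand{\Light}{\textsc{Light}}
\newcommand{\Layer}{\textsc{Layer}}

\title{On Approximating Multi-Criteria Path TSP and Postman Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give approximation algorithms for routing with several objective functions.
The task is to find a cheap walk from $s$ to $t$ in an undirected graph that
visits prescribed vertices and traverses prescribed edges. This includes the
path version of the traveling salesman problem (TSP) and the rural postman
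problem. For the path TSP, no ratio below $2$ was known even with two
objectives.

First, we design a deterministic algorithm with a ratio of $3/2+\eps$ for any
fixed number of objectives. Second, we design a randomized algorithm with a
ratio of $3/2-10^{-36}$. Thus, the guarantees of Christofides' algorithm and of
the maximum entropy algorithm extend from one objective to any fixed number.
The case $s=t$ answers a question of Gla\ss er, Reitwie\ss ner, and Witek.
\end{abstract}

\section{Multi-Criteria Routing}

\subsection{Path TSP and Postman Problems}

An instance of the \emph{routing problem} consists of an undirected multigraph
$G=(V,E)$ with non-negative edge weights, two vertices $s$ and $t$, a set
$V_0\subseteq V$ of required vertices, and a set $E_0\subseteq E$ of required
edges. A \emph{route} is a walk from $s$ to $t$ that visits all of $V_0$ and
traverses all of $E_0$. Edges are paid for each time they are used, and we look
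for a route of minimum weight. For $s=t$, this is Orloff's general routing
problem~\cite{Orloff}.

If only edges are required, we obtain the \emph{rural postman problem}. If
$V_0=V$ and $E_0=\emptyset$, we obtain the \emph{path TSP} for $s\neq t$ and the
\emph{TSP} for $s=t$. In complete graphs with triangle inequality, shortcuts turn
such routes into Hamiltonian paths and cycles.

Christofides~\cite{Christofides} and Serdyukov~\cite{Serdyukov} obtained a ratio
of $3/2$ for the TSP. They compute a spanning tree and then correct the parities
of its degrees. The same ratio holds for closed routes in
general~\cite{Jansen}. For the path TSP, Hoogeveen's ratio of
$5/3$~\cite{Hoogeveen} was eventually improved to $3/2+\eps$~\cite{TV} and to
$3/2$~\cite{Zenklusen}. Karlin, Klein, and Oveis Gharan~\cite{KKO21,KKO22}
proved that the maximum entropy algorithm achieves $3/2-\eps_0$ for the TSP,
where $\eps_0>10^{-36}$; see~\cite{GKL} for a larger value of $\eps_0$. Traub,
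Vygen, and Zenklusen~\cite{TVZ} reduced the path TSP to the TSP with a loss of
only $\eps$.

\subsection{Multi-Criteria Optimization}

In \emph{$k$-criteria routing}, every edge $e$ has a weight vector
$w(e)=(w_1(e),\ldots,w_k(e))\in\mathbb Q_+^k$. The components may stand for
time, fuel, and tolls, or for the costs in $k$ scenarios. We compare vectors
componentwise. Adding a number to a vector means adding it to every component.

A set $\mathcal P$ of routes is an \emph{$\alpha$ approximate Pareto curve} if,
for every route $F^*$, some $F\in\mathcal P$ satisfies $w(F)\le\alpha w(F^*)$.
An \emph{$\alpha$ approximation algorithm} computes such a set in polynomial
time. A randomized one has to succeed with probability at least $1/2$.
The best route of such a set also approximates $\max_i w_i$, or any other
monotone norm of the $k$ weights, within a factor of $\alpha$.

Papadimitriou and Yannakakis~\cite{PY} showed that, for fixed $k$, a $1+\eps$
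approximate Pareto curve of spanning trees can be computed deterministically in
polynomial time.

\subsection{Known Results}

Doubling spanning trees gives a ratio of $2+\eps$ for the $k$-criteria TSP with
triangle inequality~\cite{MR}. Gla\ss er, Reitwie\ss ner, and Witek~\cite{GRW}
studied $k=2$. For tours, they obtained a deterministic ratio of $2$ and a
randomized ratio of $(3/2+\eps,2)$, where the two numbers refer to the two
objectives. For paths with prescribed endpoints, they obtained $2+\eps$ in both
objectives. They asked whether tours can be approximated within
$(5/3,2-\eps)$ for some $\eps>0$. We know of no later algorithm with a ratio
below $2$ in both objectives, for $s$-$t$ paths or for tours.

Manthey~\cite{Manthey} gave algorithms for the multi-criteria maximum TSP whose
ratios do not depend on $k$, and an algorithm for the directed minimum TSP.
Paths and required edges do not occur in his paper, and for undirected
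minimization he only quotes earlier results. His technique is our starting
point.

\subsection{New Results}

\begin{theorem}\label{thm:main}
For every fixed $k\ge1$ and $\eps>0$, $k$-criteria routing admits
\begin{enumerate}
\item[(a)] a deterministic $3/2+\eps$ approximation and
\item[(b)] a randomized $3/2-\eps_0+\eps$ approximation, where
$\eps_0>10^{-36}$ is the constant of Theorem~\ref{thm:kko}.
\end{enumerate}
\end{theorem}

The theorem applies to the path TSP, the rural postman problem, and the TSP. In
particular, the answer to the question of Gla\ss er et al.\ is yes. A ratio below
$3/2-\eps_0$ would also beat that ratio for the ordinary TSP.

We outline the proof in Section~\ref{sec:idea}. In Section~\ref{sec:joins}, we
show how to mix parity corrections. This yields algorithms for instances without
long edges (Section~\ref{sec:light}). In Section~\ref{sec:general}, we reduce
all other instances to these.

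\section{Idea for Multi-Criteria Routing}\label{sec:idea}

For every spanning tree, a tour splits into two parity corrections. With one
objective, the cheaper of them costs at most half of the tour. With two
objectives, their weights may be $(1,0)$ and $(0,1)$, and neither is good enough.
We would like to use one half of each.

Manthey~\cite{Manthey} faces a similar problem when he has to remove one edge
from every cycle of a cycle cover. He guesses the heavy edges, so that all
remaining edges are light. Then he makes an independent random choice for every
cycle, and Hoeffding's inequality controls all objectives at once. We proceed in
the same way. We cut the difference of two parity corrections into light blocks
and choose one of the two corrections in every block at random. Related patching
arguments are known for budgeted matchings~\cite{BBGS,CVZ,GRSZ}.

In a minimization problem, however, every cut has to be repaired by connecting
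two vertices, and these may be far apart. Guessing a constant number of heavy
edges does not change this. We therefore also guess the edges in all sparse cuts
of a certain chain, using dynamic programming. Either all repairs are cheap, or
the guessed edges make up a constant fraction of the tour. In the second case, we
recurse on the rest. This recursion, including the reconnection step in
Lemma~\ref{lem:layer}, is adapted from Traub, Vygen, and Zenklusen~\cite{TVZ}.
They use it to make one fixed parity correction cheap, while we need all possible
repairs to be cheap. As in~\cite{Manthey}, we keep one partial solution per
signature.

Let us fix some notation. Collections of edges are multisets unless stated
otherwise, and $F+F'$ is their union with multiplicities. We write $\odd(F)$ for
the set of vertices of odd degree in $F$. A \emph{$Q$-join} is a \emph{set} $J$
of edges with $\odd(J)=Q$. For $T\subseteq W\subseteq V$, a \emph{$T$-tour of
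$W$} is a multiset $F$ of edges of $G[W]$ such that $(W,F)$ is connected and
$\odd(F)=T$. Every $T$-tour of $W$ contains one with at most $2|W|$ edges: keep a
spanning tree, and delete cycles from the other edges until they form a forest.
We call this \emph{pruning}.

The \emph{length} of an edge is $d(e)=\sum_iw_i(e)$, and $\dist$ denotes
distances with respect to $d$. Until Section~\ref{sec:wrap}, all weights are
positive integers. ``Polynomial'' then means polynomial in the size of the graph
and in the largest weight, for fixed $k$, $\eps$, and $|T|$. The integer $L$
below is always polynomially bounded. We fix $\eps\in(0,1]$ and set
\[
 \sigma=\frac1{\lceil 30k/\eps\rceil},\qquad
 \gamma=\frac{\sigma^3}{48}\Bigl(\frac\sigma2\Bigr)^k,\qquad
 \delta=\frac{\sigma^2\gamma}{20}.
\]
Note that $\gamma\le\sigma^3/(32k)$.

\section{Mixing Joins}\label{sec:joins}

A multigraph with at least two vertices is \emph{$L$-light} if all its edges have
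length at most $\gamma L$ and any two vertices are joined by an edge of length at
most $\delta L$. Since weights are positive integers, this implies
$k\le\delta L$.

We use Hoeffding's inequality~\cite{Hoeffding}: if $X$ is a sum of independent
random variables whose ranges are intervals of lengths $r_1,\ldots,r_q$, then
$\Prob(X\ge\Exp X+a)\le\exp(-2a^2/\sum_jr_j^2)$ for $a>0$.

\begin{lemma}\label{lem:two}
Let $J$ and $J'$ be $Q$-joins of length at most $2L/\sigma$ in an $L$-light
graph, and let $\lambda\in[0,1]$. In polynomial time, we can find a $Q$-join
$J''$ with
\[
 w(J'')\le\lambda w(J)+(1-\lambda)w(J')+\sigma L .
\]
\end{lemma}

\begin{proof}
All degrees in $J\triangle J'$ are even, so this set decomposes into closed
trails. We list its edges trail by trail. We cut the list into consecutive blocks
$B_1,\ldots,B_q$, ending a block as soon as its length reaches $\gamma L$. Then
$d(B_j)\le2\gamma L$ and $q\le4/(\sigma\gamma)+1\le5/(\sigma\gamma)$. A block
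consists of closed trails and at most two further trails. Hence,
$|\odd(B_j)|\le4$.

For $I\subseteq\{1,\ldots,q\}$, let $J_I=J\triangle\bigcup_{j\in I}B_j$. Put
every $j$ into $I$ independently with probability $1-\lambda$. Then
$\Exp w(J_I)=\lambda w(J)+(1-\lambda)w(J')$. The contribution of $B_j$ to
$w_i(J_I)$ varies by at most $d(B_j)$, and
\[
 \sum_jd(B_j)^2\le2\gamma L\cdot4L/\sigma .
\]
Thus, $w_i(J_I)$ exceeds its expectation by $\sigma L/2$ with probability at most
$\exp(-\sigma^3/(16\gamma))\le e^{-2k}<1/k$. By a union bound, there is an $I$
for which this happens for no $i$. We find it by trying all $2^q$ sets.

The set $\odd(J_I)\triangle Q$ has even size at most $4q$. We pair its vertices
by at most $2q$ edges of length at most $\delta L$. Their total length is at most
$10\delta L/(\sigma\gamma)=\sigma L/2$. Let $J''$ be the symmetric difference of
these edges and $J_I$.
\end{proof}

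We say that $z\in\mathbb R_+^k$ is \emph{fractionally attainable} for $Q$ if some
convex combination of weight vectors of $Q$-joins is at most $z$.

\begin{theorem}\label{thm:joins}
Given an $L$-light graph and a vertex set $Q$ of even size, we can compute in
polynomial time a list $\mathcal J(Q)$ of $Q$-joins with the following property.
If $z$ is fractionally attainable and $\|z\|_1\le2L$, then some
$J\in\mathcal J(Q)$ satisfies $w(J)\le z+(k+19)\sigma L$.
\end{theorem}

\begin{proof}
We treat every non-negative integer vector $z'$ with $\|z'\|_1\le3L$. Linear
functions can be optimized over $Q$-joins in polynomial time~\cite{EJ}. Thus, the
ellipsoid method~\cite{GLS} decides whether $z'$ is fractionally attainable and,
if so, finds a suitable convex combination. By Carath\'eodory's theorem in
$\mathbb R^k$, we can reduce it to at most $k+1$ joins.

The joins of length more than $L/\sigma$ have coefficients that sum to at most
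$3\sigma\le1/2$. We discard them and rescale the other coefficients. The
resulting combination has weight at most $(1+6\sigma)z'\le z'+18\sigma L$.

Now we merge the remaining joins one after the other using Lemma~\ref{lem:two}.
After $j\le k$ merges, the current join exceeds the weighted average of the first
$j+1$ joins by at most $j\sigma L$ in every component. Its length is therefore at
most $L/\sigma+k^2\sigma L\le2L/\sigma$, so the lemma remains applicable. The
final join has weight at most $z'+(k+18)\sigma L$, and we put it into
$\mathcal J(Q)$.

For $z$ as in the theorem, consider $z'=\lceil z\rceil$. Since $k\le\delta L$, we
have $z'\le z+\sigma L$ and $\|z'\|_1\le3L$.
\end{proof}

\section{Approximation Algorithms for Light Instances}\label{sec:light}

From now on, $\alpha=3/2$ for the deterministic algorithm and $\alpha=3/2-\eps_0$
for the randomized algorithm. The constant $n_0\ge3$ depends only on $\sigma$ and
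is fixed in Section~\ref{sec:rand}.

\begin{theorem}\label{thm:light}
Given an $L$-light graph on a set $W$ of at least $n_0$ vertices, we can compute
in polynomial time a list of $\emptyset$-tours of $W$ with the following
property. For every Hamiltonian cycle $C$ with $d(C)\le2L$, the list contains an
$F$ with
\[
 w(F)\le\alpha w(C)+(k+26)\sigma L .
\]
For $\alpha=3/2$, the algorithm is deterministic. For $\alpha=3/2-\eps_0$, it is
randomized and its failure probability is exponentially small.
\end{theorem}

\subsection{Deterministic Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:light} for $\alpha=3/2$]
We compute a $1+\sigma$ approximate Pareto curve of spanning trees~\cite{PY}. For
each of its trees $S$ and each $J\in\mathcal J(\odd(S))$, we output $S+J$.

Since $C$ contains a spanning tree, one of these trees satisfies
$w(S)\le w(C)+2\sigma L$. The vertices of $\odd(S)$ cut $C$ into an even number
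of paths. Taking every other path, we split $C$ into two $\odd(S)$-joins. Hence,
$w(C)/2$ is fractionally attainable, and Theorem~\ref{thm:joins} provides a
suitable $J$.
\end{proof}

\subsection{Randomized Algorithm}\label{sec:rand}

To get below $3/2$, we need one tree whose parity correction is cheap for all
objectives. We show that a random tree has this property in a light graph.

A \emph{weighted random spanning tree} is drawn with probability proportional to
the product of given positive numbers on its edges. The \emph{subtour polytope}
consists of the non-negative vectors on the edges that have value $2$ at every
vertex and value at least $2$ on every cut. We use the following guarantee of the
maximum entropy algorithm. The computation of the distribution and part~(a) are
from~\cite{AGMOS}, and part~(b) is the main result of~\cite{KKO22}.

\begin{theorem}[\cite{AGMOS,KKO22}]\label{thm:kko}
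There is a constant $\eps_0>10^{-36}$ with the following property. Let $\bar x$
be any point of the subtour polytope of the complete graph on $m$ vertices. Split
one vertex of its support into two copies. In polynomial time, one can compute a
weighted random spanning tree distribution on the resulting graph such that the
tree, viewed as a multiset $S$ of original edges, satisfies the following.
\begin{enumerate}
\item[(a)] The expected multiplicity of every edge $e$ is at most
$(1+o(1))\bar x_e$.
\item[(b)] For every metric $c$, the expected minimum cost of a perfect matching
on $\odd(S)$ is at most $(1/2-\eps_0+o(1))\,c(\bar x)$.
\end{enumerate}
The terms $o(1)$ refer to $m\to\infty$.
\end{theorem}

The distribution depends only on $\bar x$ and not on $c$. We choose $n_0$ such
that both terms $o(1)$ are at most $\sigma$ for $m\ge n_0$.

The next lemma is a variance version of the concentration bounds
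in~\cite{AP,PP}. We include its short proof.

\begin{lemma}\label{lem:var}
Let $S$ be a weighted random spanning tree of a multigraph with edge lengths
$d\ge0$. If $|f(S_1)-f(S_2)|\le d(S_1\triangle S_2)$ for all spanning trees
$S_1,S_2$, then
$\operatorname{Var}f(S)\le4\sum_ed(e)^2\,\Prob(e\in S)$.
\end{lemma}

\begin{proof}
We reveal the edges in order of non-increasing length and consider the Doob
martingale of $f(S)$. Conditioned on the past, the rest of $S$ is a weighted
random spanning tree of a minor. Let $e$ be the next edge, and let $p$ be its
conditional probability. If $p\in\{0,1\}$, the martingale does not move.

Otherwise, by a result of Feder and Mihail~\cite{FM} (see also~\cite{PP}), the
distributions conditioned on $e\in S$ and on $e\notin S$ can be coupled such that
the two trees differ in $e$ and exactly one other edge. This edge has not been
revealed, so its length is at most $d(e)$. The two conditional expectations of
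$f(S)$ thus differ by at most $2d(e)$, and the step has conditional variance at
most $4d(e)^2p$. We take expectations and sum over all steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:light} for $\alpha=3/2-\eps_0$]
We treat every non-negative integer vector $y$ with $\|y\|_1\le2L$. By linear
programming, we look for a point $x$ in the subtour polytope of the light
multigraph with $w(x)\le y$. For $y=w(C)$, such a point exists.

Let $\bar x$ arise from $x$ by adding up parallel edges. We draw $S$ according to
Theorem~\ref{thm:kko} and realize each of its edges independently by one of the
parallel edges $e$, with probability proportional to $x_e$. This is again a
weighted random spanning tree, now in a multigraph. We output $S+J$ for all
$J\in\mathcal J(\odd(S))$.

By part~(a), we have $\Exp w(S)\le y+2\sigma L$ and $\Exp d(S)\le3L$. For
$\lambda\in[0,1]^k$, let $f_\lambda(S)$ be the minimum of $\lambda\cdot w(J)$
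over all $\odd(S)$-joins $J$. Applying part~(b) to the shortest-path metric of
$\lambda\cdot w$ yields
\[
 \Exp f_\lambda(S)\le(1/2-\eps_0)\,\lambda\cdot y+2\sigma L .
\]
If $J$ corrects the parities of $S_1$, then $J$ together with $S_1\triangle S_2$
corrects those of $S_2$. Since $\lambda\cdot w\le d$, Lemma~\ref{lem:var} applies
to $f_\lambda$. It also applies to each $w_i$. All these functions therefore have
variance at most $4\gamma L\cdot\Exp d(S)\le12\gamma L^2$.

Consider $w_1,\ldots,w_k$ and all $f_\lambda$ with
$\lambda\in\{0,\sigma,2\sigma,\ldots,1\}^k$. These are at most $2(2/\sigma)^k$
functions. By Chebyshev's inequality, the probability that one of them exceeds
its expectation by $\sigma L$ is at most
$2(2/\sigma)^k\cdot12\gamma/\sigma^2=\sigma/2$. Assume that this does not happen.
Then $w(S)\le y+3\sigma L$.

Let $\lambda\ge0$ with $\|\lambda\|_1=1$, and round its entries up to multiples
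of $\sigma$ to get $\lambda'$. With $z=(1/2-\eps_0)y+4\sigma L$, we obtain
\[
 f_\lambda(S)\le f_{\lambda'}(S)\le(1/2-\eps_0)\,\lambda'\cdot y+3\sigma L
 \le\lambda\cdot z .
\]
By the minimax theorem, $z$ is fractionally attainable for $\odd(S)$.
Furthermore, $\|z\|_1\le L+4k\sigma L\le2L$. Theorem~\ref{thm:joins} provides a
$J$ with $w(S+J)\le(3/2-\eps_0)y+(k+26)\sigma L$.

There are only polynomially many vectors $y$. Repeating the experiment for each
of them makes the total failure probability exponentially small.
\end{proof}

\section{Approximation Algorithm for General Instances}\label{sec:general}

We call $G$ \emph{closed} if it is connected and, for every walk $P$ between
distinct vertices $u$ and $v$, there is an edge $e$ joining $u$ and $v$ with
$w(e)\le w(P)$. In particular, $u$ and $v$ are joined by an edge of length
$\dist(u,v)$, which we call a \emph{shortest edge}. Until Section~\ref{sec:wrap},
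$G$ is closed.

Our algorithm $\Tours(W,T,h)$ receives sets $T\subseteq W\subseteq V$ with $|T|$
even and a recursion depth $h$. It returns a list of pruned $T$-tours of $W$. Let
\[
 \kappa=\delta/12,\qquad \eta=\kappa\eps/3,\qquad \rho_h=\eps+2(1-\kappa/2)^h .
\]
We are going to prove the following statement by induction on $h$.
\begin{itemize}
\item[$(*_h)$] For all $W$ and $T$ and every $T$-tour $F^*$ of $W$, the list
$\Tours(W,T,h)$ contains an $F$ with $w(F)\le\alpha w(F^*)+\rho_h\,d(F^*)$.
\end{itemize}
We assume for now that all randomized computations succeed.

Let $N$ consist of $T$ and two vertices of $W$ at maximum distance from each
other. Let $\mu$ be the length of a minimum spanning tree of $G[N]$, and let
$K=\lceil12(|T|+2)/\delta\rceil$.

\subsection{Cheap Repairs}

\begin{lemma}\label{lem:cheap}
In polynomial time, we can compute a list $\Light(W,T)$ of $T$-tours of $W$ with
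the following property. For every pruned $T$-tour $F^*$ with
$\mu\le\delta d(F^*)$, the list contains an $F$ with
$w(F)\le\alpha w(F^*)+\eps\,d(F^*)$.
\end{lemma}

\begin{proof}
If $|W|<n_0$, we list all $T$-tours with at most $2|W|$ edges. Otherwise, let
$J_0$ be a $T$-join inside the minimum spanning tree of $G[N]$. We try all
integers $L$ with $\mu\le\delta L$ and $L\le2|W|\max_ed(e)$. Any two vertices of
$W$ have distance at most $\mu$. Thus, the edges of $G[W]$ of length at most
$\gamma L$ form an $L$-light graph. We apply Theorem~\ref{thm:light} to this
graph and add $J_0$ to every tour in its list.

Consider $L=d(F^*)$. The multiset $F^*+J_0$ is an $\emptyset$-tour of $W$. Since
$G$ is closed, shortcuts turn it into a Hamiltonian cycle of $G[W]$ of weight at
most $w(F^*)+\delta L$ and length at most $2L$. At most $2/\gamma$ of its edges
are longer than $\gamma L$. We replace each of them by a parallel shortest edge.
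This yields a Hamiltonian cycle $C$ of the light graph with $d(C)\le2L$ and
\[
 w(C)\le w(F^*)+\delta L+2\delta L/\gamma\le w(F^*)+\sigma L .
\]
Hence, our list contains a $T$-tour of weight at most
\[
 \alpha w(C)+(k+26)\sigma L+\delta L\le\alpha w(F^*)+(k+29)\sigma L
 \le\alpha w(F^*)+\eps L .\qedhere
\]
\end{proof}

\subsection{Guessing Edges}

If $\mu$ is large, then we can guess a constant fraction of the tour. For
$r\ge0$, let $U_r=\{v\in W\mid\dist(v,N)\le r\}$. An edge \emph{leaves} a set if
exactly one of its endpoints belongs to the set.

Fix a $T$-tour $F^*$ of length $L$. We call $r$ and $U_r$ \emph{narrow} if at
most $K$ edges of $F^*$ leave $U_r$. An edge of $F^*$ is \emph{heavy} if its
length exceeds $L/K$. There are at most $K$ heavy edges. Let $X$ consist of the
edges of $F^*$ that are heavy or leave a narrow set.

\begin{lemma}\label{lem:gain}
If $\mu>\delta L$, then $d(X)>\kappa L$.
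\end{lemma}

\begin{proof}
Let $a(r)$ be the number of edges of $F^*$ that leave $U_r$, and let $b(r)$ be
the number of edges of $F^*$ that are longer than $r$. Every edge $e$ is counted
in $a(r)$ for a set of values $r$ of measure at most $d(e)$, and the same holds
for $b(r)$. In particular, the values $r$ that are not narrow have measure at
most $L/K$.

Let $c(r)$ be the number of components of the graph on $N$ that joins all pairs
at distance at most $3r$. Kruskal's algorithm shows that
$\int_0^\infty(c(r)-1)\,\mathrm dr=\mu/3$.

For each of these components, consider the ball of all vertices of $W$ within
distance $r$ of it. The balls partition $U_r$, and any two of them have distance
more than $r$. Contract the balls in $(W,F^*)$, and take a spanning tree rooted
at one of them. Every other ball has its own parent edge, which leaves $U_r$ or
joins two balls. Hence,
\[
 c(r)-1\le a(r)+b(r) .
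\]
If $r$ is narrow and $r\ge L/K$, then the right-hand side counts only edges of
$X$. These values of $r$ thus contribute at most $2d(X)$ to the integral. The
other values have measure at most $2L/K$, and $c(r)\le|T|+2$. Altogether,
\[
 \delta L/3<\mu/3\le2d(X)+2(|T|+2)L/K\le2d(X)+\delta L/6 .\qedhere
\]
\end{proof}

After removing $X$, the part of $F^*$ between two consecutive narrow sets need
not be connected. The next lemma allows us to recurse nevertheless. Let
$\rho'=\alpha\eta+(1+\eta)\rho_{h-1}$.

\begin{lemma}\label{lem:layer}
Assume $(*_{h-1})$, and let $T_Y\subseteq Y\subseteq V$. With polynomially many
calls of $\Tours(\cdot,\cdot,h-1)$, we can compute a list $\Layer(Y,T_Y)$ of
multisets of at most $2|Y|$ edges of $G[Y]$ with the following property. Let
$F_0$ be a multiset of edges of $G[Y]$ with $\odd(F_0)=T_Y$ such that $(Y,F_0)$
has at most $4K$ components. Then the list contains an $F$ such that
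\begin{enumerate}
\item $\odd(F)=T_Y$,
\item every component of $(Y,F_0)$ is contained in a component of $(Y,F)$, and
\item $w(F)\le\alpha w(F_0)+\rho'd(F_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\theta\ge0$, let $H_\theta$ be the graph on $Y$ that joins all pairs at
distance at most $\theta$. There are at most $|Y|^2$ such graphs. For each one
with at most $4K+8K/\eta$ components, we try all partitions of $Y$ into unions
$Y_1,\ldots,Y_q$ of components. If all sets $T_Y\cap Y_i$ have even size, we call
$\Tours(Y_i,T_Y\cap Y_i,h-1)$ for every $i$. We output all unions of one tour
from each of the $q$ lists. Since $q$ is bounded by a constant, the total number
of calls and of unions is polynomial.

Now let $\theta=\eta\,d(F_0)/(8K)$, and let $Y_1,\ldots,Y_q$ be the components of
$H_\theta\cup F_0$. We have $q\le4K$, and at most $8K/\eta$ edges of $F_0$ are
longer than $\theta$. Thus, $H_\theta$ has at most $4K+8K/\eta$ components, and
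we have tried this partition.

At most $4K$ shortest edges, each of length at most $\theta$, suffice to connect
the components of $(Y,F_0)$ inside the sets $Y_i$. We add two copies of each of
them to $F_0$. The result is a union of $(T_Y\cap Y_i)$-tours of the sets $Y_i$.
Its weight is at most $w(F_0)+\eta\,d(F_0)$, and its length is at most
$(1+\eta)d(F_0)$. The lemma follows by applying $(*_{h-1})$ to each of these
tours.
\end{proof}

\subsection{The Algorithm}

Let $\mathcal U$ be the chain consisting of $\emptyset$ and all sets $U_r$. For
$U\in\mathcal U$, a multiset $P$ of edges of $G[W]$ is \emph{$U$-partial} if
\begin{itemize}
\item every edge of $P$ has an endpoint in $U$, and at most $K$ edges of $P$
leave $U$,
\item $\odd(P)\cap U=T\cap U$, and
\item $P$ connects every vertex of $U$ to a vertex outside of $U$ or, in the case
$U=W$, the graph $(W,P)$ is connected.
\end{itemize}
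The $W$-partial multisets are thus the $T$-tours of $W$. The \emph{signature} of
$P$ consists of the multiset of its edges that leave $U$, the partition of their
outer endpoints into components of $(W,P)$, and the vector $w(P)$.

Suppose that $P$ and $\tilde P$ are $U$-partial with the same signature, and let
$R$ be a multiset of edges of $G[W\setminus U]$. Then $P$ and $\tilde P$ have the
same parities everywhere, and they connect the same pairs of vertices outside of
$U$. Therefore,
\begin{equation}\label{eq:swap}
 \text{if $P+R$ is a $T$-tour of $W$, then so is $\tilde P+R$.}
\end{equation}
This leads to Algorithm~\ref{alg:tours}.

\begin{algorithm}[t]
\caption{$\Tours(W,T,h)$.}\label{alg:tours}
\begin{algorithmic}[1]
\State $S\gets$ minimum spanning tree of $G[W]$ with respect to $d$
\State $\mathcal P\gets\{S+J\}$, where $J$ is the
  $(T\triangle\odd(S))$-join inside $S$\label{line:crude}
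\If{$h>0$ and $|W|>1$}
  \State $\mathcal D(\emptyset)\gets\{\emptyset\}$, and
    $\mathcal D(U)\gets\emptyset$ for all other $U\in\mathcal U$
  \ForAll{$U\in\mathcal U$ in increasing order and all $U'\in\mathcal U$ with
    $U'\subsetneq U$}
    \State $Y\gets U\setminus U'$
    \ForAll{$P'\in\mathcal D(U')$ and all multisets $X'$ of at most $2K$ edges
      of $G[W]$}
      \State $T_Y\gets(T\triangle\odd(P'+X'))\cap Y$
      \ForAll{$F\in\Layer(Y,T_Y)$}
        \State add $P'+X'+F$ to $\mathcal D(U)$ if it is $U$-partial and its
          signature is new
      \EndFor
    \EndFor
  \EndFor
  \State $\mathcal P\gets\mathcal P\cup\mathcal D(W)\cup\Light(W,T)$
\EndIf
\State prune all tours in $\mathcal P$, and return one for each weight vector
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:tours}
Statement $(*_h)$ holds for all $h\ge0$. For fixed $k$, $\eps$, $|T|$, and $h$,
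Algorithm~\ref{alg:tours} runs in polynomial time.
\end{theorem}

\begin{proof}
We start with the approximation guarantee. We may assume that $F^*$ is pruned and
that $|W|>1$. Let $L=d(F^*)$. The tour in line~\ref{line:crude} has length at
most $2L$, which proves $(*_0)$. Now let $h>0$. If $\mu\le\delta L$, then
Lemma~\ref{lem:cheap} applies. Otherwise, $d(X)>\kappa L$ by
Lemma~\ref{lem:gain}.

Let $U^1\subsetneq\dots\subsetneq U^m=W$ be the narrow sets, let $U^0=\emptyset$,
and let $Y_j=U^j\setminus U^{j-1}$. Let $R_j$ consist of the edges of $F^*$ with
no endpoint in $U^j$. We write
\[
 R_{j-1}=X_j+F_j+R_j ,
\]
where $X_j$ contains the edges of $R_{j-1}-R_j$ that belong to $X$ and $F_j$
contains the others. Every edge of $X_j$ is heavy or leaves $U^j$, so
$|X_j|\le2K$. The edges of $F_j$ lie inside $Y_j$.

An edge of $X$ with an endpoint in $Y_j$ is heavy or leaves $U^{j-1}$ or $U^j$.
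Hence, at most $4K$ vertices of $Y_j$ are incident to $X$. Since $F^*$ is
connected and $X\neq\emptyset$, every component of $(Y_j,F_j)$ contains such a
vertex. Thus, there are at most $4K$ components.

We claim that, for $j=0,\ldots,m$, the table $\mathcal D(U^j)$ contains a $P_j$
such that $P_j+R_j$ is a $T$-tour of $W$, the same edges leave $U^j$ in $P_j$ and
in $F^*$, and
\[
 w(P_j)\le\sum_{i=1}^j\bigl(w(X_i)+\alpha w(F_i)+\rho'd(F_i)\bigr).
\]
For $j=0$, we take $P_0=\emptyset$. For $j>0$, consider the iteration with
$U=U^j$, $U'=U^{j-1}$, $P'=P_{j-1}$, and $X'=X_j$. We know that
$P_{j-1}+X_j+F_j+R_j$ is a $T$-tour, and $R_j$ does not meet $Y_j$. Therefore,
$T_Y=\odd(F_j)$.

Let $F$ be the multiset that Lemma~\ref{lem:layer} provides for $F_0=F_j$, and
let $P=P_{j-1}+X_j+F$. Replacing $F_j$ by $F$ preserves parities and
connectivity. Thus, $P+R_j$ is a $T$-tour. The same edges leave $U^j$ in $P$ and
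in $F^*$, and there are at most $K$ of them. It follows that $P$ is
$U^j$-partial. So $\mathcal D(U^j)$ contains a $P_j$ with the signature of $P$.
Together with~\eqref{eq:swap}, this proves the claim.

We have $\sum_jd(F_j)=L-d(X)\le(1-\kappa)L$. Furthermore,
$\alpha\eta\le\kappa\eps/2$ and $(1+\eta)(1-\kappa)\le1-\kappa/2$. Since
$\alpha\ge1$, the $T$-tour $P_m$ satisfies
\[
 w(P_m)\le\alpha w(F^*)+\bigl(\kappa\eps/2+(1-\kappa/2)\rho_{h-1}\bigr)L
 =\alpha w(F^*)+\rho_hL .
\]

Let us turn to the running-time. Every table entry has at most $(2K+2)|W|$ edges.
Thus, there are only polynomially many signatures, and each call makes
polynomially many recursive calls. At most $K$ edges of $P'$ leave $U'$, so
$|T_Y|\le|T|+5K$. Hence, the sizes of the sets $T$ and the values of $K$ in all
recursive calls are bounded in terms of $k$, $\eps$, $h$, and the initial $|T|$.
Since the depth is constant, the running-time is polynomial.
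\end{proof}

\subsection{From Tours to Routes}\label{sec:wrap}

It remains to deal with required edges and arbitrary weights. We may assume that
$V_0$ contains $s$, $t$, and the endpoints of all required edges. Let
$T=\{s\}\triangle\{t\}$. By Euler's theorem, the edge multisets of routes are
exactly the $T$-tours of supersets of $V_0$ that contain $E_0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First, we remove the required edges. Let $q=\lceil1/\eps\rceil+1$. We replace
every $e\in E_0$ by a path of $q$ edges of weight $w(e)/q$ and add the new
vertices to $V_0$. Every route of the old instance yields a route of the new
instance of the same weight.

Conversely, consider a route of the new instance and one of these paths. All
edges of the path are used with the same parity, and at most one of them is
unused. If the parity is odd, we replace them by one copy of $e$, which does not
increase the weight. If it is even, we replace them by two copies of $e$. This
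increases their weight by a factor of at most $q/(q-1)\le1+\eps$. In this way, we
get a route of the old instance. So we may assume $E_0=\emptyset$ at the expense
of a factor of $1+\eps$.

Second, we round the weights. Let $n=|V|$, and let $F^*$ be any route. After
pruning, it has at most $2n$ edges. For every $i$, we guess a number $B_i$ with
$w_i(F^*)\le B_i\le2w_i(F^*)$. It suffices to try $0$ and all numbers $2^jw_i(e)$
with $e\in E$ and $0\le j\le\lceil\log_2(2n)\rceil$. We delete all edges with
$w_i(e)>B_i$ for some $i$ and keep only the component of $s$. If it does not
contain $V_0$, we discard the guess. With $M=\lceil2n/\eps\rceil$, we define
\[
 \hat w_i(e)=\lfloor Mw_i(e)/B_i\rfloor+1
\]
if $B_i>0$, and $\hat w_i(e)=1$ otherwise. Then $\hat w_i(F^*)\le M+2n\le2M$. The
length of $F^*$ with respect to $\hat w$ is thus at most $2kM$.

Third, we make the graph closed. By dynamic programming, we find all vectors
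$\hat w(P)$ of walks $P$ of length at most $nk(M+1)$ between any two distinct
vertices. We add one edge for each of them. Every walk contains a path with the
same endpoints, and all paths obey this length bound. Therefore, the new graph is
closed. Its size and its weights are polynomial in the input size.

Now we call $\Tours(V_0,T,h)$, where $h$ is the smallest integer with
$\rho_h\le2\eps$. We expand the new edges of the resulting tours into walks,
which gives routes. Cutting the walk $F^*$ at its visits to $V_0$ and taking
shortcuts yields a $T$-tour of $V_0$ of weight at most $\hat w(F^*)$. By
Theorem~\ref{thm:tours}, we obtain a route $F$ with
$\hat w(F)\le\alpha\hat w(F^*)+4k\eps M$. If $B_i=0$, then $w_i(F)=0$. Otherwise,
\[
 w_i(F)\le\frac{B_i}M\,\hat w_i(F)\le\alpha w_i(F^*)+(\alpha+4k)\eps B_i
 \le(\alpha+11k\eps)\,w_i(F^*).
\]
The routes collected over all guesses thus form a $(1+\eps)(\alpha+11k\eps)$
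approximate Pareto curve. Rescaling $\eps$ gives the claimed ratios.

Randomness is used only in Theorem~\ref{thm:light}, which is invoked polynomially
often. By a union bound, all invocations succeed with probability at least $1/2$.
\end{proof}

\section{Concluding Remarks}

We have shown that multi-criteria versions of the path TSP, the rural postman
problem, and the TSP can be approximated with a ratio below $3/2$. The ratio is
the same for every fixed number of objectives, and no triangle inequality is
needed as long as vertices may be revisited. Any improvement of the constant in
Theorem~\ref{thm:kko} carries over to Theorem~\ref{thm:main}.

The degree of the polynomial that bounds our running-time grows very quickly with
$k$ and $1/\eps$, and our algorithm with a ratio below $3/2$ is randomized.
Moreover, we use the structure of two particular TSP algorithms, namely a tree
followed by a parity correction. It remains open whether every $\alpha$
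approximation for the TSP yields an $\alpha+\eps$ approximation for multi-criteria
routing.

\end{document}
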